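# How Many Pieces Does a Robust Policy Need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two-stage robust linear programs with $m$ uncertain right-hand sides via policies with $K$ pieces. Such a policy splits the uncertainty set into $K$ parts and applies a separate affine rule on each. One piece is known to give a worst-case approximation ratio of $\Theta(\sqrt m)$, and sufficiently many pieces are optimal when the uncertainty set is a polytope.

We determine what happens in between. For every $2\le K\le 2^m$, the worst-case ratio is
$$\Theta\big(\min\{\sqrt m,\ m/\log K\}\big).$$
So $2^{\sqrt m}$ pieces improve on one piece by only a constant factor, and beyond that point a constant rule on each piece is already optimal. We also find the exact tradeoff for covering problems with budgeted uncertainty. Finally, we prove lower bounds for polynomial and lifted rules, and nearly tight bounds for instances of polynomial size. All of our lower bounds are unconditional and allow pieces of any shape.

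## 1 Introduction

In a two-stage robust linear program, a planner fixes a decision $x$, learns a demand vector $h$ from an uncertainty set $U\subseteq\mathbb R^m_+$, and then buys a recourse $y(h)$ so that $Ax+By(h)\ge h$. She aims to minimize her total cost in the worst case. This problem is hard to approximate even for simple uncertainty sets [FJMM07], so much of the literature restricts the function $y(\cdot)$ to a simple class.

One line of work studies *affine* policies [BGGN04]. Bertsimas and Goyal [BG12] showed that these achieve ratio $O(\sqrt m)$ when $A\ge0$, and this is tight [BG12, EG17]. For covering problems with $n$ variables and budgeted uncertainty, El Housni and Goyal [EG21] improved the ratio to $O(\log n/\log\log n)$. Affine policies can be found by linear programming, but their ratio grows with the instance.

Another line of work splits $U$ into pieces and uses a separate rule on each. This includes finite adaptability [BC10], $K$-adaptability [HKW15, SGW20] and iterative splitting [PdH16]. For polyhedral $U$ a piecewise affine policy is optimal, but it may need exponentially many pieces. The tractable piecewise affine policies of Ben-Tal, El Housni and Goyal [BEG20] also have exponentially many.

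So one piece is manageable but lossy, and exponentially many pieces lose nothing. What can a moderate number of well-chosen pieces guarantee? Kurtz [Kur24] studies the corresponding question for $K$-adaptability with integer recourse. The closest result is due to El Housni and Goyal [EG18]. In a model with uncertain constraint coefficients, they show that polynomially many *static* pieces are not significantly better than one. We are not aware of an earlier bound of this kind for affine pieces. The difficulty is that an affine rule has to be nonnegative only on its own piece, and the piece can be tailored to the rule.

### 1.1 Our Results

Logarithms are base 2. Our main result is the following.

**Theorem 1.** *For $m\ge2$ and $2\le K\le2^m$, the worst-case ratio of $K$-piece affine policies on instances with $m$ rows is $\Theta(\min\{\sqrt m,\ m/\log K\})$.*

**Piecewise Static Policies.** We show in Section 3 that $K\ge m^4$ constant rules achieve ratio $O(m/\log K)$ for every convex uncertainty set. This is tight, and it gives the new upper bound in Theorem 1.

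**Piecewise Affine Policies.** We prove the lower bound in Section 4. The hard instances use a single budget constraint and a $0/1$ recourse matrix. They also settle the case of budgeted covering with $n\ge m^2$ variables, where the ratio is
$$\Theta\big(\min\{\log n/\log\log n,\ \sqrt m,\ m/\log K\}\big).$$
In particular, when $n$ is polynomial in $m$, even $2^{m/\log m}$ pieces do not asymptotically improve the guarantee of [EG21]. The hardness result of [FJMM07] is conditional and concerns computation. Our bound says that better policies with this many pieces do not exist.

**Polynomial and Lifted Policies.** In Section 5 we allow any rule whose values span at most $r$ dimensions. This covers polynomial rules [BIP11] and rules that are affine in nonlinear features of $h$ [GWK15]. With $K$ pieces, their ratio is $\Omega(\min\{\sqrt{m/\log r},\ m/\log 2K\})$.

**Instances of Polynomial Size.** The instance that forces ratio $\Omega(\sqrt m)$ in Theorem 1 has exponentially many variables. In Section 6 we show that polynomially many pieces still lose $\Omega(\sqrt m)$ on instances of polynomial size. For such covering instances and $K=m^t$, we determine the ratio up to a factor of $O(\sqrt{\log m})$.

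**Techniques.** Each lower bound shows that one rule handles a random demand with tiny probability, and then takes a union bound over the pieces. Braverman, Mao and Weinberg [BMW16] use such a union bound against posted-price mechanisms selected by a short message. Our main work is the bound for one affine rule. We draw two demands and exchange their coordinates at random, in the manner of the double-sample argument of Vapnik and Chervonenkis [VC71]. The sum of the two recourse vectors is unchanged by the exchange, and this limits how well the rule can tell the demands apart.

### 1.2 Discussion and Future Work

Theorem 1 says that, in the worst case, combining affine rules with partitioning gives no more than the better of the two alone. It is a statement about existence, and we do not claim that the policies in our upper bounds can be found efficiently.

Three gaps remain. For covering instances of polynomial size with general uncertainty sets, our bounds differ by $\sqrt{\log m}$ when $K$ is superpolynomial. For static rules, the matching upper bound requires $K\ge m^4$. For polynomial and lifted rules, we do not determine the exact dependence on $r$.

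## 2 Preliminaries

An *instance* consists of matrices $A\in\mathbb R_+^{m\times n}$ and $B\in\mathbb R^{m\times n}$, costs $c,d\in\mathbb R^n_+$, and a compact convex set $U\subseteq\mathbb R^m_+$. A *policy* is a vector $x\ge0$ together with a function $y:U\to\mathbb R^n_+$ such that $Ax+By(h)\ge h$ for all $h\in U$. Its cost is $c\cdot x+\sup_{h\in U}d\cdot y(h)$. We write $\mathrm{OPT}$ for the infimum of this cost and assume $0<\mathrm{OPT}<\infty$.

An instance is a *covering* instance if $B\ge0$. It is *budgeted* if $U=\{h\in[0,1]^m:\sum_ih_i\le\Gamma\}$ for some $\Gamma\ge1$.

**Definition 1** (Piecewise Policy). A *$K$-piece policy* consists of $x\ge0$, arbitrary sets $U_1,\dots,U_K$ with union $U$, and *rules* $y_1,\dots,y_K$. For each $h\in U_\ell$ we require $y_\ell(h)\ge0$ and $Ax+By_\ell(h)\ge h$. The cost is $c\cdot x+\max_\ell\sup_{h\in U_\ell}d\cdot y_\ell(h)$.

The policy is *static* if every rule is constant, and *affine* if every rule is affine. It has *rank $r$* if the values of each rule lie in a linear subspace of dimension at most $r$.

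Static policies have rank 1, and affine policies have rank $m+1$. The *ratio* of a class of policies on an instance is the infimum of their costs divided by $\mathrm{OPT}$.

We use two standard concentration bounds.

- (McDiarmid) If $f$ depends on $S$ independent variables and changing any one of them changes $f$ by at most $a$, then $\Pr[f\ge\mathbb Ef+u]\le\exp(-2u^2/(Sa^2))$.
- (Chernoff) The average of $t$ i.i.d. variables in $[0,1]$ with mean $\mu$ is below $\mu/2$ with probability at most $e^{-t\mu/8}$.

### 2.1 Lower Bounds via Counting

All of our hard instances have $A=0$, $d=\mathbf 1$ and $B\in\{0,1\}^{m\times n}$. We identify a column of $B$ with the set of rows it covers, and a set of rows with its indicator vector. A rule $y$ *serves $h$ at cost $Z$* if $y(h)\ge0$, $By(h)\ge h$ and $\|y(h)\|_1\le Z$.

**Observation 1.** *Fix a distribution on $U$ with finite support. Suppose that every rule in some class serves a random $h$ at cost $Z$ with probability less than $1/K$. Then every $K$-piece policy with rules from that class costs more than $Z$.*

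*Proof.* By the union bound, some $h\in U$ is served at cost $Z$ by none of the $K$ rules. ∎

### 2.2 Upper Bounds via Domination

Let $V\subseteq\mathbb R^m_+$ be compact, convex and down-closed. Say that $x^*\ge0$ *supports $V$ at cost $z$* if every $v\in V$ has some $y^v\ge0$ with $Ax^*+By^v\ge v$ and $c\cdot x^*+d\cdot y^v\le z$. For example, the first stage of any policy of cost $z$ supports the down-closure of $U$ at cost $z$.

**Observation 2.** *Suppose that $x^*$ supports $V$ at cost $z$. Let $h\le\sum_k\lambda_kv_k$, where $v_k\in V$, $\lambda_k\ge0$ and $\sum_k\lambda_k\le\rho$. Then the pair $(\rho x^*,\ \sum_k\lambda_ky^{v_k})$ meets demand $h$ at cost at most $\rho z$.*

*Proof.* Add up the constraints and the costs with weights $\lambda_k$. Raising the multiple of $x^*$ to $\rho$ preserves feasibility because $Ax^*\ge0$. ∎

We will always have $U\subseteq2V$. When proving inequalities of the form above, we may therefore ignore coordinates on which $V$ vanishes and rescale the others so that $\max_{v\in V}v_i=1$. We then call $V$ *normalized*. A normalized $V$ lies in $[0,1]^m$ and contains every unit vector $e_i$, and hence also $\mathbf 1/m$.

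## 3 Piecewise Static Policies

We begin with constant rules. A few random points of $V$, scaled up, turn out to dominate all of $V$. The volume estimate below is the one Blum and Kalai [BK99] use for universal portfolios.

**Theorem 2.** *For $m\ge2$ and $m^4\le K\le2^m$, $K$-piece static policies have ratio at most $12m/\log K$ on every instance.*

*Proof.* Fix any policy, of cost $z$, and let $V$ be the normalized down-closure of $U$. Set $\rho=4m/\ln K>2$, and let $u$ be uniformly distributed in $V$.

For each $v\in V$, the set $v/\rho+(1-1/\rho)V$ lies in $V$ by convexity, and all of its points dominate $v/\rho$. Comparing volumes gives
$$\Pr[u\ge v/\rho]\ \ge\ (1-1/\rho)^m\ \ge\ e^{-2m/\rho}\ =\ K^{-1/2}.$$

For $h\in U$, let $\hat h$ round each coordinate of $h$ up to a multiple of $1/m$. Since $\hat h\le h+\mathbf 1/m$, we have $\hat h/2\in V$. There are at most $(m+1)^m$ possible vectors $\hat h$.

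Draw $u_1,\dots,u_K$ independently and uniformly from $V$. The probability that some $\hat h$ is dominated by none of the points $2\rho u_\ell$ is at most $(m+1)^me^{-\sqrt K}$. This is less than 1, because $\sqrt K\ge m^2>m\ln(m+1)$.

So for some choice of the points, the pieces $U_\ell=\{h\in U:h\le2\rho u_\ell\}$ cover $U$. Observation 2 gives a constant rule on each piece, with a common first stage and cost at most $2\rho z\le(12m/\log K)\,z$. ∎

The proof places no restriction on the signs in $B$ or on the number of variables. Theorem 4 below, with $r=1$, gives a matching lower bound.

**Corollary 1.** *For $m\ge2$ and $m^4\le K\le2^m$, the worst-case ratio of $K$-piece static policies is $\Theta(m/\log K)$.*

## 4 Piecewise Affine Policies

We now show that affine rules on the pieces do no better than the best of one affine rule and Theorem 2.

**Theorem 3.** *Let $q$ be an integer with $1\le q\le\sqrt m$. There is a budgeted covering instance with $m$ rows and at most $m(eq)^q$ columns on which $K$-piece affine policies have ratio at least $q/300$ whenever $\log(2K)\le m/(2000q)$.*

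The heart of the proof is a bound for a single rule. Given disjoint blocks of rows, a *transversal* $\sigma$ consists of one row $\sigma_b$ from each block $b$.

**Lemma 1.** *Let $B\in\{0,1\}^{m\times n}$ have at most $q$ ones in each column, and fix $S$ disjoint blocks of $q$ rows each. Any affine map $y:\mathbb R^m\to\mathbb R^n$ serves at most a $2e^{-S/1000}$ fraction of the transversals at cost $S/100$.*

*Proof.* Let $\pi$ be the fraction served, and write $C_i(\sigma)=(By(\sigma))_i$. Draw independent uniform transversals $\sigma$ and $\sigma'$. Both are served with probability $\pi^2$.

Call a block $b$ *crossed* if $C_{\sigma'_b}(\sigma)>1/3$ or $C_{\sigma_b}(\sigma')>1/3$. Call the pair *clean* if both transversals are served and at most $S/8$ blocks are crossed.

*Step 1: a served pair is rarely unclean.* Fix a served $\sigma$. The numbers $C_i(\sigma)$ are nonnegative and sum to at most $qS/100$, so at most $3qS/100$ of them exceed $1/3$. The number of blocks in which $\sigma'$ picks such a row is a sum of $S$ independent indicators, with mean at most $3S/100$. It exceeds $S/16$ with probability at most
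$$\exp\big(-2(\tfrac1{16}-\tfrac3{100})^2S\big)\le e^{-S/500}.$$
The same holds with the roles exchanged. Hence
$$\Pr[\text{both served, but not clean}]\le2e^{-S/500}.\tag{1}$$

*Step 2: a sum that is invariant under exchanges.* Generate the pair as follows. In each block $b$, draw independent uniform rows $a_b,a'_b$ and an independent uniform sign $\xi_b$. Set $(\sigma_b,\sigma'_b)=(a_b,a'_b)$ if $\xi_b=1$, and $(\sigma_b,\sigma'_b)=(a'_b,a_b)$ otherwise. This gives the same distribution as before.

Condition on all the rows $a_b,a'_b$. The vector $\sigma+\sigma'$ does not depend on $\xi$. Since $y$ is affine, neither does
$$\nu=y(\sigma)+y(\sigma').$$
We will show that the pair is clean with conditional probability at most $e^{-S/50}$. We may assume that some $\xi$ gives a clean pair. Then $\nu\ge0$ and $\|\nu\|_1\le S/50$, and for every $b$,
$$M_b:=(B\nu)_{a_b}+(B\nu)_{a'_b}\ \ge\ 2.$$
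Define
$$g_{jb}=\frac{B_{a_bj}-B_{a'_bj}}{M_b},\qquad\Phi(\xi)=\sum_{j=1}^n\nu_j\Big|\sum_{b=1}^S\xi_bg_{jb}\Big|.$$
The coefficients $\nu_j$ and $g_{jb}$ do not depend on $\xi$.

*Step 3: $\Phi$ is rarely large.* Because $B$ has entries in $\{0,1\}$, every block satisfies
$$\sum_j\nu_j|g_{jb}|\le1,\qquad\sum_j\nu_jg_{jb}^2\le\frac1{M_b}\le\frac12.$$
Applying Cauchy–Schwarz twice,
$$\mathbb E\,\Phi\ \le\ \sum_j\nu_j\Big(\sum_bg_{jb}^2\Big)^{1/2}\ \le\ \|\nu\|_1^{1/2}\Big(\sum_b\sum_j\nu_jg_{jb}^2\Big)^{1/2}\ \le\ \sqrt{\frac S{50}\cdot\frac S2}\ =\ \frac S{10}.$$
Flipping one sign changes $\Phi$ by at most 2. McDiarmid's inequality therefore gives
$$\Pr_\xi[\Phi\ge3S/10]\le e^{-S/50}.\tag{2}$$

*Step 4: $\Phi$ is large on clean pairs.* Let $\xi$ give a clean pair, and put $\Delta=y(\sigma)-y(\sigma')$. Both recourse vectors are nonnegative, so $|\Delta_j|\le\nu_j$. For each block, let
$$P_b=C_{\sigma_b}(\sigma)+C_{\sigma'_b}(\sigma'),\qquad Q_b=C_{\sigma'_b}(\sigma)+C_{\sigma_b}(\sigma').$$
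Then $M_b=P_b+Q_b$. Also $\xi_b(B_{a_bj}-B_{a'_bj})=B_{\sigma_bj}-B_{\sigma'_bj}$, and so
$$\Phi(\xi)\ \ge\ \sum_j\Delta_j\sum_b\xi_bg_{jb}\ =\ \sum_b\frac{P_b-Q_b}{P_b+Q_b}.$$
Every term on the right is at least $-1$. In a block that is not crossed, $P_b\ge2$ and $Q_b\le2/3$, so the term is at least $1/2$. Hence
$$\Phi(\xi)\ \ge\ \frac{7S}{16}-\frac S8\ =\ \frac{5S}{16}\ >\ \frac{3S}{10}.$$

By (2), the pair is clean with probability at most $e^{-S/50}$. Adding (1) gives $\pi^2\le3e^{-S/500}$, and the lemma follows. ∎

*Proof of Theorem 3.* Let $T=\lfloor m/q^2\rfloor$. Split the rows into $T$ groups of size $q^2$ and at most one smaller group. Include one column for every nonempty set of at most $q$ rows within a group. Each group contributes at most $(eq)^q$ columns. Set $S=Tq$ and
$$U=\Big\{h\in[0,1]^m:\sum_ih_i\le S\Big\}.$$

A vertex of $U$ is a $0/1$ vector with at most $S$ ones. If it has $k$ ones in a group, then $\lceil k/q\rceil$ columns cover them. So each vertex can be covered at cost at most $S/q+T+1\le3T$. By convexity, $\mathrm{OPT}\le3T$.

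Now split each full group into $q$ blocks of size $q$. This gives $S$ blocks, and every transversal lies in $U$. Since $S\ge m/(2q)\ge1000\log(2K)$, we have $2e^{-S/1000}<1/K$. By Lemma 1 and Observation 1, every $K$-piece affine policy costs more than $S/100$. The ratio is at least $(S/100)/(3T)=q/300$. ∎

Notice that nonnegativity of $y$ was used only at transversals that $y$ serves. This is why the shape of the pieces plays no role.

*Proof of Theorem 1.* For the lower bound, apply Theorem 3 with
$$q=\big\lfloor\min\{\sqrt m,\ m/(4000\log K)\}\big\rfloor.$$
If $q=0$, the claimed bound is a constant and there is nothing to prove.

For the upper bound, one affine rule achieves $O(\sqrt m)$ by [BG12]; Lemma 3 in Appendix B reproves this. If $K<m^4$, then $m/\log K=\Omega(\sqrt m)$, so this suffices. If $K\ge m^4$, Theorem 2 also gives $O(m/\log K)$. ∎

El Housni and Goyal [EG21] prove that one affine rule has ratio $O(\log n/\log\log n)$ on every budgeted covering instance. Together with our bounds, this determines the tradeoff in all three parameters.

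**Corollary 2.** *Let $m\ge2$, $n\ge m^2$ and $2\le K\le2^m$. Over budgeted covering instances with $m$ rows and at most $n$ columns, the worst-case ratio of $K$-piece affine policies is*
$$\Theta\Big(\min\Big\{\frac{\log n}{\log\log n},\ \sqrt m,\ \frac m{\log K}\Big\}\Big).$$

*Proof.* The upper bound follows from [EG21] and Theorem 1. For the lower bound, choose $q$ as in the proof of Theorem 1, and decrease it if necessary until $(eq)^q\le\sqrt n$. This condition allows $q=\Theta(\log n/\log\log n)$. The instance of Theorem 3 then has at most $m\sqrt n\le n$ columns. As before, the case $q=0$ is trivial. ∎

## 5 Polynomial and Lifted Policies

The exchange argument needs $y$ to be affine. For richer rules we use only their rank. The proof of the next theorem is in Appendix A.

**Theorem 4.** *For all $m,r,K\ge1$, there is a budgeted covering instance with $m$ rows on which $K$-piece policies of rank $r$ have ratio at least*
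$$\frac1{800}\min\Big\{\sqrt{\frac m{\log r}},\ \frac m{\log 2K}\Big\}.$$
*For $r=1$, the first term is read as infinite.*

A polynomial rule of degree $p$ has rank at most $(m+1)^p$. A rule that is affine in $N$ arbitrary features of $h$ has rank at most $N+1$.

**Corollary 3.** *Policies with at most $2^{\sqrt m}$ pieces have worst-case ratio $\Omega(\sqrt{m/\log m})$ if each rule is a polynomial of bounded degree, or is affine in polynomially many features of $h$.*

## 6 Instances of Polynomial Size

By Corollary 2, a budgeted covering instance needs very many columns to force ratio $\Omega(\sqrt m)$. Other polytopes do not. Both parts of the next theorem are proved in Appendix B.

**Theorem 5.** *The following hold.*

*(a) Fix $\varepsilon\in(0,1]$. Let $m$ be sufficiently large, and let $t$ be an integer with $1\le t\le m^{1-\varepsilon}$. There is a covering instance with $m$ rows and $m^{O(1/\varepsilon)}$ columns on which $m^t$-piece affine policies have ratio $\Omega(\varepsilon\sqrt{m/t})$. Its uncertainty set has an extended formulation of size $m^{O(1/\varepsilon)}$.*

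*(b) For every integer $t\ge1$ and every covering instance with $m\ge2$ rows and $n$ columns, $(n+1)^t$-piece affine policies have ratio $O(1+\sqrt{m\log m/t})$.*

Part (b) shows that the large number of columns in Theorem 3 is necessary for covering instances. With polynomially many columns, $2^{m^\delta}$ pieces already improve on $\sqrt m$ by a polynomial factor, for any fixed $\delta>0$. Taking $t$ constant in part (a) gives the following.

**Corollary 4.** *For every constant $C$, affine policies with $m^C$ pieces have ratio $\Omega(\sqrt m)$ on a family of covering instances of polynomial size.*

## A Omitted Proofs from Section 5

**Proof overview:** After normalization, all values of a low-rank rule lie below one vector of small total mass. If the rule serves a demand cheaply, a few columns sampled from its recourse cover half of that demand. But any fixed short list of columns covers half of very few demands.

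We use the following standard consequence of Auerbach's lemma.

**Lemma 2.** *For every subspace $L\subseteq\mathbb R^n$ of dimension at most $r$, there is $w\in\mathbb R^n_+$ with $\|w\|_1\le r$ such that $|y_j|\le w_j\|y\|_1$ for all $y\in L$ and all $j$.*

*Proof.* Among bases of $L$ whose vectors have $\ell_1$-norm at most 1, choose one that maximizes the absolute value of the determinant. By Cramer's rule, every $y\in L$ has coefficients of absolute value at most $\|y\|_1$ in this basis. Let $w$ be the sum of the coordinatewise absolute values of the basis vectors. ∎

*Proof of Theorem 4.* Let $\lambda$ denote the minimum in the statement, and put $k=\lfloor\lambda/200\rfloor$. If $k=0$ the claim is trivial, so assume $k\ge1$. Put $s=\lfloor m/(64k)\rfloor$.

Since $m/k\ge200m/\lambda\ge200$, we have $s\ge m/(128k)>m/\lambda$. It follows that $\log(2K)<s$ and $k\log r\le m/(200\lambda)<s$. Therefore
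$$2Kr^k<4^s.\tag{3}$$

Take all $s$-subsets of the rows as columns, and let $U=\{h\in[0,1]^m:\sum_ih_i\le s\}$. Each vertex of $U$ is covered by one column, so $\mathrm{OPT}\le1$. Fix a rule of rank $r$, and let $w$ be given by Lemma 2 for a subspace containing its values.

Suppose that the rule serves an $s$-set $\sigma$ at cost $k/2$, using recourse $y$. Sample $k$ columns independently from the distribution $y/\|y\|_1$. One sample covers a given row of $\sigma$ with probability at least $2/k$, so all $k$ samples miss it with probability at most $e^{-2}$.

Call a $k$-tuple of columns *good for $\sigma$* if it covers at least $s/2$ rows of $\sigma$. By Markov's inequality, the sample is good with probability at least $1-2e^{-2}>1/2$. Since $y_j/\|y\|_1\le w_j$,
$$\sum_{(j_1,\dots,j_k)\text{ good for }\sigma}w_{j_1}\cdots w_{j_k}\ \ge\ \frac12.\tag{4}$$

Now let $\sigma$ be a uniformly random $s$-set. A fixed tuple covers at most $ks\le m/64$ rows. It is therefore good for $\sigma$ with probability at most $2^s\cdot64^{-s/2}=4^{-s}$. So the left side of (4) has expectation at most $r^k4^{-s}$.

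By Markov's inequality, the rule serves $\sigma$ at cost $k/2$ with probability at most $2r^k4^{-s}$. This is less than $1/K$ by (3). Observation 1 gives ratio at least $k/2\ge\lambda/800$. ∎

## B Omitted Proofs from Section 6

**Proof overview:** For the lower bound, we use Reed–Solomon codes to make the columns nearly disjoint. A cheap rule must then buy the very column that is demanded, and Lemma 2 allows this for few columns. For the upper bound, the piece names $t$ sampled columns that cover all large demands. One affine rule handles the remaining small demands.

### B.1 The Lower Bound

*Proof of Theorem 5(a).* By Bertrand's postulate, there is a prime $q$ with $\frac12\sqrt{m/t}\le q\le\sqrt{m/t}$. Let $D=\lceil18/\varepsilon\rceil$. For large $m$ we have $q\ge m^{\varepsilon/3}$, so $D\le q$ and $q^D\ge m^6$.

Create $t$ groups of rows, each a copy of $\mathbb F_q^2$. Any remaining rows are zero in $B$. For each group $g$ and each polynomial $f$ over $\mathbb F_q$ of degree less than $D$, column $(g,f)$ covers the $q$ rows on the graph of $f$ in group $g$. There are $tq^D=m^{O(1/\varepsilon)}$ columns, and any two share fewer than $D$ rows. Let
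$$U=\Big\{h\ge0:\ h\le B\lambda\text{ for some }\lambda\ge0\text{ with }\sum_f\lambda_{g,f}\le1\text{ for all }g\Big\}.$$
Clearly $\mathrm{OPT}\le t$. Draw independent uniform polynomials $f_1,\dots,f_t$, and let $h\in U$ be the sum of the columns $(g,f_g)$.

Fix an affine rule, and let $w$ be given by Lemma 2 with $r=m+1$. Let $H$ be the set of columns $j$ with $w_j\ge1/(tq)$. Since $tq\le m/2$, we have $|H|\le(m+1)tq\le m^2$.

Suppose that the rule serves $h$ at cost $tq/(4D)$, using recourse $y$. In at least $t/2$ of the groups it spends at most $q/(2D)$. In such a group, summing the constraints over the rows of $(g,f_g)$ gives
$$q\ \le\ q\,y_{g,f_g}+(D-1)\frac q{2D}.$$
Thus $y_{g,f_g}\ge1/2$. By Lemma 2, $w_{g,f_g}\ge2D/(tq)$, so $(g,f_g)\in H$.

The events $(g,f_g)\in H$ are independent, and each has probability at most $m^2/q^D\le m^{-4}$. So at least $t/2$ of them occur with probability at most $2^tm^{-2t}<m^{-t}$. By Observation 1, the ratio is at least $q/(4D)=\Omega(\varepsilon\sqrt{m/t})$. ∎

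### B.2 The Upper Bound

The next lemma is the greedy construction of Bertsimas and Goyal [BG12], with a cap $\theta$ on the demands.

**Lemma 3.** *Let $V$ be normalized and let $\theta\in(0,1]$. There are a set $J$ of rows and a sum $\beta$ of at most $2\sqrt{m\theta}$ points of $V$ such that every $v\in V$ with $v\le\theta\mathbf 1$ satisfies*
$$v\le\beta+\sum_{i\notin J}v_ie_i\qquad\text{and}\qquad\sum_{i\notin J}v_i\le\sqrt{m\theta}.$$

*Proof.* Start with $\beta=0$, and always let $J=\{i:\beta_i\ge\theta\}$. While some $v\in V$ with $v\le\theta\mathbf 1$ has $\sum_{i\notin J}v_i>\sqrt{m\theta}$, add to $\beta$ the restriction of $v$ to the rows outside $J$. This restriction lies in $V$.

Every step increases $\|\beta\|_1$ by more than $\sqrt{m\theta}$, and no coordinate of $\beta$ ever exceeds $2\theta$. So the process stops after at most $2\sqrt{m\theta}$ steps, and then both inequalities hold. ∎

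Take $\theta=1$ and let $V$ be the down-closure of $U$. The coefficients in Lemma 3 are affine in $v$, so Observation 2 gives one affine rule with ratio $3\sqrt m$ on every instance.

*Proof of Theorem 5(b).* Columns of cost zero can be bought in a large fixed amount. We do so, and delete them together with the rows they cover. Thus we may assume $d>0$.

Fix a policy $(x^*,y^*)$ of cost $z$. Let $v_0=Ax^*$, and let $v_j$ be the $j$th column of $B$ multiplied by $z/d_j$. Let $V$ be the down-closure of the convex hull of $v_0,\dots,v_n$. Then $x^*$ supports $V$ at cost $2z$, since a point below $\sum_j\lambda_jv_j$ is met by taking $y_j=\lambda_jz/d_j$. Moreover, every $h\in U$ satisfies
$$h\le v_0+\sum_{j\ge1}\frac{d_jy_j^*(h)}z\,v_j,$$
so $h/2\in V$. Normalize $V$, and put $\theta=8\ln(2m)/t$. If $\theta\ge1$, the one-piece bound $3\sqrt m$ suffices, so assume $\theta<1$.

For each average $u$ of $t$ of the points $v_0,\dots,v_n$, with repetition allowed, define the piece
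$$U_u=\big\{h\in U:\ h_i/2\le\max\{2u_i,\theta\}\text{ for all }i\big\}.$$
There are at most $(n+1)^t$ pieces.

To see that they cover $U$, take $h\in U$ and a convex combination $v=\sum_j\lambda_jv_j\ge h/2$. Let $u$ be the average of $t$ points sampled independently according to $\lambda$. For each row with $v_i\ge\theta$, the Chernoff bound gives $\Pr[u_i<v_i/2]\le1/(2m)$. So with probability at least $1/2$, no such row fails, and then $h\in U_u$.

Finally, fix a piece $U_u$ and let $I=\{i:2u_i<\theta\}$. For $h\in U_u$, the restriction of $h/2$ to $I$ lies in $V$ and is at most $\theta\mathbf 1$. Outside $I$ we have $h_i/2\le2u_i$. Lemma 3 therefore gives
$$h\ \le\ 4u+2\beta+\sum_{i\in I\setminus J}h_ie_i.$$
The right side is a nonnegative combination of fixed points of $V$. Its coefficients are affine in $h$ and sum to at most $4+6\sqrt{m\theta}$. Observation 2 gives an affine rule on each piece, with a common first stage and cost at most
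$$2z\big(4+6\sqrt{m\theta}\big)=O\big(1+\sqrt{m\log m/t}\big)\,z.\qquad∎$$
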